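\documentclass[12pt]{article}
\usepackage{amsmath}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\begin{document}

\begin{center}
{\Large\bf Exact Mismatch for the Chiral Orbifold Daughters\\[2mm]
of Supersymmetric Gluodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We test Strassler's nonperturbative orbifold conjecture on $R^4$, in the continuum
and in the 't~Hooft limit, for the chiral $Z_k$ daughters ($k\ge3$) of ${\cal N}=1$
Yang--Mills theory. These pairs are known to violate a symmetry condition for
equivalence. We find what this does to observables. In the parent, two single-trace
four-gluino condensates tend at short distances to $11/13$ and $2/13$ of the squared
gluino condensate. In every vacuum of every chiral daughter they tend to zero. As a
result the spectral function of the chiral current and a purely gluonic observable
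both differ between the theories, with calculable asymptotics. Combining this with a
determinant inequality, we show that either the conjecture fails already for $k=2$,
or every chiral daughter has a strictly positive vacuum energy of order $N^2$.
The case $k=2$ itself is not settled.
\end{abstract}

\section{Introduction}

The $Z_k$ orbifold projection turns SU($kN$) supersymmetric gluodynamics into a
nonsupersymmetric SU($N$)$^k$ theory with the same planar graphs \cite{planar}.
Strassler proposed that the agreement is exact at $N=\infty$ \cite{strassler}.
According to this nonperturbative orbifold (NPO) conjecture, operators common to
the two theories have identical correlation functions in common vacua.

Gorsky and Shifman tested the conjecture with low-energy theorems and quasiclassical
methods, and reported several mismatches \cite{GS}. Kovtun, \"Unsal and Yaffe later
traced the mismatches on $R^4$ to the way observables had been mapped \cite{KUY3};
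see also \cite{AGS}. They had also found a general criterion \cite{KUY12}: the parent
must preserve the symmetry used in the projection, and the daughter must preserve the
symmetry that permutes its gauge factors.

For $k=2$ the permutation symmetry is broken on a small circle \cite{tong} and unbroken
on a small twisted two-torus \cite{HTW}. Its fate on $R^4$ is open. For $k\ge3$ the
daughters are chiral. The gluino condensate then breaks the projection symmetry of the
parent, so the equivalence cannot hold in full \cite{KUY3}.

The last conclusion is qualitative. It does not say which continuum quantities differ,
or by how much. A chiral daughter might still inherit the gluonic observables, the
spectral functions, or the vanishing vacuum energy of its parent. Later studies of these
theories deal with small circles and with anomalies \cite{chiral}.

In this paper we answer these questions on $R^4$. We obtain three results, each for all
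$k\ge3$.
\begin{enumerate}
\item An exact theorem for the four-fermion condensates, Eqs.~(\ref{let1}) and
(\ref{let2}). It gives different values in the parent and in the daughter, and it
involves no matching of vacuum energies or vacuum angles.
\item Explicit mismatches in the correlator of the chiral current, Eq.~(\ref{dPi}),
and in a gluonic observable, Eq.~(\ref{dE}).
\item A strict inequality between the vacuum energies of the chiral daughters and of the
$Z_2$ daughter, Eq.~(\ref{strict}), provided the latter has a bifermion condensate.
\end{enumerate}
None of them depends on whether the chiral daughter confines, Higgses itself, or breaks
its permutation symmetry.

The tools are old. Dunne, Shifman and \"Unsal pointed out that
$\tr\lambda\lambda\bar\lambda\bar\lambda$ is the lowest operator that can give a power
correction in the parent \cite{DSU}. Factorization and mixing of four-quark condensates
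are familiar from QCD \cite{SVZ,NT}. Bounding a complex measure by its modulus goes back
to Vafa and Witten \cite{VW}. To our knowledge the three results above are new.

\section{General remarks}

Our derivations are field-theoretic ones, not constructive proofs. They use the following
standard premises.
\begin{enumerate}
\item[(a)] The 't~Hooft limit exists, and products of single-trace operators factorize.
We take this limit first. Vacua are Lorentz invariant.
\item[(b)] Renormalized condensates obey the renormalization group equations, and the
operator product expansion (OPE) holds with perturbative coefficients. Small instantons
correct the coefficients by $O(e^{-cN})$ and drop out.
\end{enumerate}
Section \ref{energy} needs a further premise on the regularization, which is stated there.

By planar perturbative equivalence, parent and daughter have the same coefficient for each
single-trace operator, including the unit operator. The whole perturbative series, with its
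ambiguities, therefore cancels in the difference of two corresponding correlators. Only
condensates remain.

Ordinarily this is of little help, because the condensates are unknown. We will see that
at dimension six one operator dominates at short distances. It is the double-trace operator
$\tr\lambda\lambda\,\tr\bar\lambda\bar\lambda$. Its expectation value is known exactly in
the parent, and for $k\ge3$ it has no counterpart in the daughter.

\section{Supersymmetric gluodynamics and its daughters}

Let $P_\ell$, with $\ell$ defined mod $k$, project on the $k$ blocks of size $N$. The $Z_k$
daughter is
\begin{equation}
{\cal L}=\frac1{g^2}\tr\Big(-\frac12F_{\mu\nu}F^{\mu\nu}
+2i\bar\lambda\bar\sigma^\mu D_\mu\lambda\Big),\quad
A_\mu=\sum_\ell P_\ell A_\mu P_\ell,\quad
\lambda=\sum_\ell P_\ell\lambda P_{\ell+1},
\end{equation}
with traceless diagonal blocks. The planar limit does not depend on the rank, so the parent
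can be represented by $k=1$. All these theories have the same coupling
\begin{equation}
a=\frac{g^2N}{16\pi^2},\qquad \mu\frac{da}{d\mu}=-6a^2+O(a^3).
\end{equation}
We use the normalized traces
\begin{equation}
\tau_\ell(X)=\frac1N\tr(P_\ell X),\qquad \tau(X)=\frac1k\sum_\ell\tau_\ell(X),
\end{equation}
and divide extensive quantities by $kN^2$. This is the mapping of Ref.~\cite{KUY3}.

For $k=1,2$ the operator $\tau(\lambda\lambda)$ is renormalization invariant at one loop.
Let $S$ be the limit of its expectation value as $\mu\to\infty$. In the parent \cite{cond}
\begin{equation}
|S|=\Lambda^3,\qquad \Lambda^3=\mu^3\,a^{-1}e^{-1/(2a)},
\label{S}
\end{equation}
with $a$ in the Pauli--Villars scheme. For $k\ge3$ the operator vanishes identically.

Let $\varepsilon_k$ be the vacuum energy density divided by $kN^2$, measured from the parent
value $\varepsilon_1=0$. The scale anomaly gives
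\begin{equation}
\langle\tau(F_{\mu\nu}F^{\mu\nu})\rangle=-\frac{64\pi^2}{3}\,\varepsilon_k\,[1+O(a)].
\label{anom}
\end{equation}

\subsection{Mixing of the four-fermion operators}
\label{mixing}

Perturbation theory conserves the U(1) charge of $\lambda$, so we need only neutral Lorentz
scalars. We use the equations of motion and drop total derivatives, which include
$\tau(F\tilde F)$. Up to dimension six this leaves $1$, $\tau(F^2)$, the two operators
$\tau(F_\pm^3)$ built of the self-dual and anti-self-dual fields, and four-fermion operators
(see \cite{basis} for the reduction).

Write $\lambda=\lambda^aE_a$ with $2\tr E_a^\dagger E_b=\delta_{ab}$. A neutral
four-fermion scalar has only one Lorentz structure, and it can be encoded in a polynomial of
commuting variables:
\begin{equation}
O=c_{ab}^{cd}\,(\lambda^a\lambda^b)(\bar\lambda_c\bar\lambda_d)
\quad\leftrightarrow\quad c_{ab}^{cd}\,x^ax^by_cy_d .
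\end{equation}
Here $c$ is symmetric in each pair of indices. The matrices $x$ and $y$ have the block
structure of $\lambda$ and $\bar\lambda$. Products of currents take this form through the
Fierz identity
\begin{equation}
(\bar\lambda_c\bar\sigma^\mu\lambda^a)(\bar\lambda_d\bar\sigma_\mu\lambda^b)
=2(\lambda^a\lambda^b)(\bar\lambda_c\bar\lambda_d).
\label{fierz}
\end{equation}
The operators invariant under permutation of the gauge factors are
\begin{equation}
A\leftrightarrow\tau(xxyy),\qquad B\leftrightarrow\tau(xyxy),\qquad
D\leftrightarrow\frac1k\sum_\ell\tau_\ell(xx)\,\tau_\ell(yy),
\end{equation}
and products of two gauge invariant currents. The expectation values of the latter vanish by
premise (a), and we omit them. For $k=1,2$ we have $\langle D\rangle=|S|^2[1+O(a)]$. For
$k\ge3$ we have $D\equiv0$, because $xx$ has no diagonal blocks.

To find the mixing, pass for the moment to canonically normalized fields and add $O$ to the
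Lagrangian. Its coefficients evolve as $16\pi^2\mu\,dO/d\mu=g^2{\cal K}O$. Two kinds of
graphs contribute to ${\cal K}$.

{\em Gluon exchange.} Label the two $\lambda$'s by $1,2$ and the two $\bar\lambda$'s by $3,4$,
and let $T_i$ be their gauge generators. Since $\sum_iT_i=0$, the self-energies can be
written in the same form as the exchanges. The sum is therefore
\[
\kappa\,(T_1\cdot T_2+T_3\cdot T_4)+\kappa'\,(T_1+T_2)\cdot(T_3+T_4),
\]
with $\kappa$ and $\kappa'$ independent of the representations.

Take first a product of two singlet mass operators. Each mass runs as
$16\pi^2\mu\,dm/d\mu=-6Cg^2m$, where $C$ is the Casimir, so $\kappa=6$. Take next a product
of two singlet currents, formed from the legs $1,3$ and $2,4$. The factorized part is
$-\kappa'(C_1+C_2)$. It vanishes because currents are not renormalized at one loop, so
$\kappa'=0$. The remaining part, $12\,T_1\cdot T_2$, is the known current--current anomalous
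dimension \cite{weak}.

{\em Penguins.} Expand $O$ to first order in a fluctuation $\xi$ of $\lambda$ and in
$\bar\xi$. By (\ref{fierz}), $\xi$ couples to the vector field
$(V_\mu)^c{}_a=2c_{ab}^{cd}\,\bar\lambda_d\bar\sigma_\mu\lambda^b$. The loop of $\xi$ gives
the usual charge renormalization,
\[
16\pi^2\mu\,\frac{d{\cal L}}{d\mu}=\frac13\Tr{\cal F}_{\mu\nu}{\cal F}^{\mu\nu},
\]
where ${\cal F}$ is the field strength of $gA_\mu+V_\mu$ and $\Tr$ runs over the components
of $\xi$. The term linear in $V$ is $-\frac43g\Tr(V_\nu D_\mu F^{\mu\nu})$. The equation of
motion is $D^\mu F^e_{\mu\nu}=-gJ^e_\nu$, with
$J_\nu^e=\bar\lambda\bar\sigma_\nu T^e\lambda$. Hence this term equals
$\frac43g^2J^{e\,\nu}\Tr(T^eV_\nu)$.

Using (\ref{fierz}) once more, we arrive at
\begin{equation}
{\cal K}=6\,(T_1\cdot T_2+T_3\cdot T_4)
+\frac43\,(yT^ex)\,(T^e)^a{}_c\,\frac{\partial^2}{\partial x^a\,\partial y_c}\,.
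\label{K}
\end{equation}

It remains to do the color algebra. Here $T^ex=[t^e,x]$, and at large $N$
\begin{equation}
t^eXt^e=\frac N2\sum_\ell P_\ell\,\tau_\ell(X).
\end{equation}
Since $\tau_\ell(x)=\tau_\ell(y)=0$, we get
\begin{equation}
T_1\cdot T_2\,A=\tau\big([t^e,x][t^e,x]\,yy\big)=-\frac N2\,(A+D).
\label{split}
\end{equation}
The operator $D$ arises from the term $t^exx\,t^e$. This is the only place where the chiral
daughters differ from the parent. In the same way $T_1\cdot T_2\,B$ is a product of currents,
and $T_1\cdot T_2\,D=-ND$. The action of $T_3\cdot T_4$ is identical.

In the penguin term we use
\[
t^e\,(yT^ex)=[x,y],\qquad
\sum_c\,[t^e,E_c]E_c^\dagger=-\sum_cE_c^\dagger[t^e,E_c]=\frac N2\,t^e .
\]
Thus each adjacent pair $xy$ inside a trace is replaced by $\frac{2N}3[x,y]$, and each adjacent
pair $yx$ by $-\frac{2N}3[x,y]$. Nonadjacent pairs give traces of a single field, which
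vanish. The action on $D$ is suppressed by $1/N^2$. Collecting all terms,
\begin{equation}
\frac{{\cal K}A}{N}=-6A-6D+\frac43(A-B),\qquad
\frac{{\cal K}B}{N}=-\frac83(A-B),\qquad
\frac{{\cal K}D}{N}=-12D .
\label{KAB}
\end{equation}

\subsection{Theorem for the four-fermion condensates}

Renormalized operators run oppositely to their coefficients. Returning to the original
normalization multiplies them by $g^4$. Hence $\mu\,dO/d\mu=-a\,({\cal K}/N+12)\,O$, or
\begin{equation}
a\frac{d}{da}\begin{pmatrix}\langle A\rangle\\ \langle B\rangle\end{pmatrix}
=\frac19\begin{pmatrix}11&-2\\-4&22\end{pmatrix}
\begin{pmatrix}\langle A\rangle\\ \langle B\rangle\end{pmatrix}
-\begin{pmatrix}\langle D\rangle\\0\end{pmatrix}.
\label{RG}
\end{equation}
The matrix has eigenvalues
\begin{equation}
p_\pm=\frac{11\pm\sqrt{17}}6\,,\qquad p_+>p_->1 .
\end{equation}

Let us check that higher loops do not affect the limit $a\to0$. They add terms of relative
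order $a$ to (\ref{RG}) and couple it to $\tau(F_\pm^3)$. At one loop the enlarged matrix is
block triangular, since a four-fermion insertion always leaves two fermion legs. The
coefficient of the canonical operator $F^3$ obeys
$16\pi^2\mu\,dC/d\mu=(12N-3b_0)g^2C$ \cite{AJMT}, with $b_0=3N$. After multiplication of the
operator by $g^3$ this gives two more eigenvalues, both equal to 2.

All four eigenvalues exceed 1, and the $O(a)$ terms are integrable with the measure $da/a$.
Therefore every solution of the homogeneous system is $O(a^{p_-})$ as $a\to0$. The deviation
from the stationary point of the one-loop system obeys the same equations with an $O(a)$
source, so it is $O(a)$. Solving for the stationary point of (\ref{RG}), we obtain
\begin{align}
k=1,2:&\qquad \langle A\rangle=\frac{11}{13}\,|S|^2+O(a),\qquad
\langle B\rangle=\frac{2}{13}\,|S|^2+O(a),\label{let1}\\[2mm]
k\ge3:&\qquad \langle A\rangle,\ \langle B\rangle,\ \langle\tau(F^3_\pm)\rangle
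=O(a^{p_-}).\label{let2}
\end{align}
The unknown infrared dynamics enters only through integration constants, which multiply
positive powers of $a$. So do the ambiguities in the definition of the condensates.

The operator $A=\tau(\lambda\lambda\bar\lambda\bar\lambda)$ exists in both theories. Its
expectation value tends to $\frac{11}{13}\Lambda^6$ in the parent and to zero in every vacuum
of a chiral daughter.

The result also has a gluonic form. With $J_\nu=J_\nu^et^e$, Eq.~(\ref{fierz}) gives
$\tau(J_\nu J^\nu)\leftrightarrow2\tau([x,y]^2)$, that is,
\begin{equation}
\tau\big(D^\mu F_{\mu\nu}\,D_\rho F^{\rho\nu}\big)=\tau(J_\nu J^\nu)=-4\,(A-B).
\label{DF}
\end{equation}
This condensate tends to $-\frac{36}{13}\Lambda^6$ in the parent and to zero for $k\ge3$.

\subsection{Spectral function of the chiral current}

Consider the current $j_\mu=(2/g^2)\tr\bar\lambda\bar\sigma_\mu\lambda$. Its anomalous
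dimension starts at two loops, and we normalize it at $\mu=\infty$. Define
\begin{equation}
\frac{i}{kN^2}\int d^4x\,e^{iqx}\langle Tj_\mu(x)j_\nu(0)\rangle
=(q_\mu q_\nu-q^2g_{\mu\nu})\,\Pi_k(Q^2)+q_\mu q_\nu\,\Pi^L_k(Q^2),
\end{equation}
where $Q^2=-q^2$.

For the vector current of one massless Dirac field $\psi$ with Dynkin index $T$, the leading
power corrections are, in canonical normalization \cite{SVZ},
\begin{equation}
\frac{Tg^2\,F^e_{\mu\nu}F^{e\,\mu\nu}}{24\pi^2Q^4}
-\frac{2g^2}{Q^6}\,(\bar\psi\gamma_\mu\gamma_5T^e\psi)^2
-\frac{4g^2}{9Q^6}\,(\bar\psi\gamma_\mu T^e\psi)\,J^{e\,\mu},
\end{equation}
where $J^e_\mu$ is the total color current. For a Weyl field the first term is halved, and the
other two combine into $-\frac{22}9g^2J^e_\mu J^{e\,\mu}/Q^6$. Annihilation graphs are of
higher order in $a$. In our theories $T=N$ for each gauge factor. Using (\ref{anom}) and
(\ref{DF}), we find
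\begin{equation}
\Pi_k=\Pi_{\rm pert}-\frac{8\,\varepsilon_k}{9\,Q^4}\,[1+O(a)]
+\frac{11}{9\pi^2a\,Q^6}\,\big[\langle A-B\rangle+O(a)\big]+\dots,
\end{equation}
with $\mu=Q$.

The coefficient of $1/Q^6$ grows like $\ln Q^2$ in the parent. By (\ref{let2}) it tends to
zero in a chiral daughter. Thus, for $k\ge3$ and large $Q$,
\begin{equation}
\Pi_k-\Pi_1=[1+O(a)]\times
\begin{cases}
-\dfrac{8\,\varepsilon_k}{9\,Q^4}\,,&\varepsilon_k\ne0,\\[4mm]
-\dfrac{11\,\Lambda^6}{13\pi^2\,a(Q)\,Q^6}\,,&\varepsilon_k=0.
\end{cases}
\label{dPi}
\end{equation}
If the spin-one spectral functions were equal, $Q^2(\Pi_k-\Pi_1)$ would be a polynomial. In
both cases it is nonzero and decays. Hence the spectral functions differ, whatever the
dynamics of the daughter.

\subsection{A gluonic observable}

Let $G_{\mu\nu}(t)$ be the field strength after Euclidean gradient flow for a time $t$.
Operators built from it need no renormalization of their own and have an OPE at small $t$
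\cite{flow}. Put
\begin{equation}
E_k(t)=\langle\tau(G_{\mu\nu}G_{\mu\nu})\rangle .
\end{equation}
Up to a total derivative, the flow equation implies
$\partial_t\,\tau(G^2)=-4\,\tau\big((D_\mu G_{\mu\nu})^2\big)$. This fixes the tree-level
coefficient at dimension six. In Euclidean signature the operator (\ref{DF}) changes sign.
With $\mu=t^{-1/2}$ we get
\begin{equation}
E_k(t)=E_{\rm pert}(t)-\frac{64\pi^2}3\,\varepsilon_k\,[1+O(a)]
-16\,t\,\big[\langle A-B\rangle+O(a)\big]+\dots
\end{equation}

Compare a vacuum with $k\ge3$ and a vacuum with $k'=1$ or $2$. If their energies differ, so do
$E_k$ and $E_{k'}$ at small $t$. If the energies are equal, the dimension-four terms cancel to
all orders in $a$, since there is only one such operator. Then (\ref{let1}) and (\ref{let2})
give
\begin{equation}
E_k(t)-E_{k'}(t)=\frac{144}{13}\,|S|^2\,t+O(a\,t)\qquad(\varepsilon_k=\varepsilon_{k'}),
\label{dE}
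\end{equation}
where $S$ is the condensate of the theory $k'$. In particular, no vacuum of a chiral daughter
reproduces the gluonic observables of the parent.

\subsection{Vacuum energy}
\label{energy}

We now add a premise on the ultraviolet regularization.
\begin{enumerate}
\item[(c)] It respects planar perturbative equivalence, and the modulus of each Weyl
determinant is the square root of the corresponding Dirac determinant.
\end{enumerate}
The second property is standard; the overlap formula has it, for example \cite{overlap}.
Nothing is assumed about the phase of the determinant beyond this.

Fix a flow time $t$, and give each gauge factor the positive measure
\begin{equation}
d\nu({\cal A}_\ell)={\cal D}{\cal A}_\ell\,
\exp\Big(-S_{\rm YM}+sN^2\int d^4x\,\tau_\ell\big(G^2(t)\big)\Big),
\end{equation}
with a small real source $s$. Let $K({\cal A},{\cal A}')$ be the square root of the Dirac
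determinant of one bifundamental field. This kernel is real and symmetric, since conjugate
representations have equal Dirac determinants.

For the $Z_2$ daughter at zero vacuum angles, $Z_2=\Tr K^2$, where $K$ acts on $L^2(d\nu)$.
For any $k\ge3$ and any vacuum angles, replacing the integrand by its modulus gives
\begin{equation}
|Z_k|\le\Tr K^k\le(\Tr K^2)^{k/2}=Z_2^{\,k/2}.
\label{holder}
\end{equation}
The second step is $|\sum_n\kappa_n^k|\le(\sum_n\kappa_n^2)^{k/2}$ for the eigenvalues of $K$.

Take the logarithm, divide by $kN^2$ and by the volume, and remove the common perturbative
part. For the ground states this yields
\begin{equation}
\varepsilon_k(s)\ge\varepsilon_2(s)\qquad\mbox{for all small }s.
\label{weak}
\end{equation}
By first-order perturbation theory, as $s\to+0$,
\begin{equation}
\varepsilon_k(s)=\varepsilon_k-s\,\max E_k(t)+o(s),
\end{equation}
where the maximum is over the degenerate vacua. The same holds for $k=2$.

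Suppose that $\varepsilon_k=\varepsilon_2$. Then (\ref{weak}) requires
$\max E_k(t)\le\max E_2(t)$. Suppose also that the $Z_2$ daughter has finitely many vacua up
to symmetries, and that $S\ne0$ in each. For small enough $t$, Eq.~(\ref{dE}) then gives
$E_k(t)>E_2(t)$ for all of them. This is a contradiction. Under this condition on the $Z_2$
daughter we have therefore shown that
\begin{equation}
\varepsilon_k>\varepsilon_2\qquad\mbox{for all }k\ge3 .
\label{strict}
\end{equation}

If the NPO conjecture holds for $k=2$, the vacua of that daughter are those of the parent, with
$\varepsilon_2=0$ and $|S|=\Lambda^3$. The condition is then met, and
\begin{equation}
\varepsilon_k>0\qquad\mbox{for all }k\ge3 .
\label{positive}
\end{equation}
By (\ref{anom}), the gluon condensate of every chiral daughter is then of order $N^2$ and
opposite in sign to that of QCD. The first line of (\ref{dPi}) applies, and the mismatch is
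negative.

For a chiral vacuum that preserves the permutation symmetry one could anticipate a nonnegative
energy, since Ref.~\cite{KUY12} identifies such a vacuum with a state of the parent.
Inequality (\ref{positive}) is strict and does not assume this symmetry.

\section{Multiflavor theories}

Let the parent have $n\le5$ adjoint Weyl flavors $\lambda_i$, with $Z_k$ charges $q_i$. The
relevant flavor singlets are
\begin{align}
A&\leftrightarrow\tau(x_ix_jy^jy^i),\qquad
B\leftrightarrow\frac12\,\tau(x_iy^ix_jy^j+y^ix_iy^jx_j),\nonumber\\
D&\leftrightarrow\frac1k\sum_\ell\tau_\ell(x_ix_j)\,\tau_\ell(y^jy^i).
\end{align}
Equation (\ref{K}) is unchanged, and so are (\ref{split}) and (\ref{DF}). The penguin now
replaces an adjacent pair $x_iy^j$ by $\frac{2N}3\delta_i^j[x_m,y^m]$, and the reversed pair
by minus this.

Divide all condensates by the factor with which a squared bifermion condensate runs, and mark
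them with a hat. Then $\hat D$ is constant, and at one loop
\begin{align}
\mu\frac{d\hat A}{d\mu}&=-a\Big[6(\hat A-\hat D)+\frac{4n}3(\hat A-\hat B)\Big],\nonumber\\
\mu\frac{d\hat B}{d\mu}&=-a\Big[12\hat B-\frac{4(n+1)}3(\hat A-\hat B)\Big].
\end{align}
The matrix in brackets has positive trace and determinant $8(10+3n)$. Its stationary point
therefore attracts all solutions as $\mu\to\infty$.

The other single-trace singlets are $\tau(x_ix_jy^iy^j)$, the difference of the two terms in
$B$, and $\tau(F_\pm^3)$. They do not enter these equations at one loop. Their own rates, in
the same units, are $6$, $12+\frac43(n-1)$ and $24-\frac43(11-2n)$. All are positive, so these
condensates stay bounded and cannot change the limit. We obtain
\begin{equation}
\lim_{\mu\to\infty}(\hat A-\hat B)=\frac{9\,\hat D}{10+3n}\,,
\end{equation}
which agrees with (\ref{let1}) at $n=1$.

In the daughter only pairs with $q_i+q_j=0$ mod $k$ contribute to $D$. If there are no such
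pairs, and the parent has a bifermion condensate, the mismatch of the previous section
persists.

For the two-flavor $Z_2$ pair of Ref.~\cite{GS} all pairs contribute. Moreover, $\hat D$ is
invariant under the chiral symmetry of either theory. The extra Goldstone direction of the
daughter therefore causes no mismatch in this test, in agreement with Ref.~\cite{KUY3}.

\section{Conclusion}

Gorsky and Shifman looked for exact relations on $R^4$ that the NPO conjecture would violate.
For every chiral daughter, Eqs.~(\ref{let1}) and (\ref{let2}) are such relations. They trace
the failure to one trace-splitting term, Eq.~(\ref{split}), and fix its size in terms of the
gluino condensate. The failure reaches a spectral function and the gluonic sector.

For $k=2$ the same test only requires the bifermion condensates to agree, and we have not
decided whether they do. Inequality (\ref{strict}) does, however, tie this open case to the
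others. If the conjecture is true for $k=2$, all chiral daughters have positive vacuum energy.
Conversely, finding $\varepsilon_k\le0$ in any one chiral daughter would disprove it for $k=2$.

\begin{thebibliography}{99}

\bibitem{planar}
M.~Bershadsky and A.~Johansen, Nucl.\ Phys.\ B {\bf 536}, 141 (1998);
M.~Schmaltz, Phys.\ Rev.\ D {\bf 59}, 105018 (1999).

\bibitem{strassler}
M.~J.~Strassler, hep-th/0104032.

\bibitem{GS}
A.~Gorsky and M.~Shifman, Phys.\ Rev.\ D {\bf 67}, 022003 (2003) [hep-th/0208073].

\bibitem{KUY3}
P.~Kovtun, M.~\"Unsal and L.~G.~Yaffe, Phys.\ Rev.\ D {\bf 72}, 105006 (2005)
[hep-th/0505075].

\bibitem{AGS}
A.~Armoni, A.~Gorsky and M.~Shifman, Phys.\ Rev.\ D {\bf 72}, 105001 (2005)
[hep-th/0505022].

\bibitem{KUY12}
P.~Kovtun, M.~\"Unsal and L.~G.~Yaffe, JHEP {\bf 0312}, 034 (2003) [hep-th/0311098];
JHEP {\bf 0507}, 008 (2005) [hep-th/0411177].

\bibitem{tong}
D.~Tong, JHEP {\bf 0303}, 022 (2003) [hep-th/0212235].

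\bibitem{HTW}
Y.~Hayashi, Y.~Tanizaki and H.~Watanabe, arXiv:2307.13954.

\bibitem{chiral}
M.~Shifman and M.~\"Unsal, arXiv:0808.2485;
T.~Sulejmanpasic, Y.~Tanizaki and M.~\"Unsal, arXiv:2004.10328.

\bibitem{DSU}
G.~V.~Dunne, M.~Shifman and M.~\"Unsal, Phys.\ Rev.\ Lett.\ {\bf 114}, 191601 (2015)
[arXiv:1502.06680].

\bibitem{SVZ}
M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl.\ Phys.\ B {\bf 147}, 385 (1979).

\bibitem{NT}
S.~Narison and R.~Tarrach, Phys.\ Lett.\ B {\bf 125}, 217 (1983).

\bibitem{VW}
C.~Vafa and E.~Witten, Phys.\ Rev.\ Lett.\ {\bf 53}, 535 (1984).

\bibitem{cond}
M.~A.~Shifman and A.~I.~Vainshtein, Nucl.\ Phys.\ B {\bf 296}, 445 (1988);
N.~M.~Davies, T.~J.~Hollowood and V.~V.~Khoze, hep-th/0006011.

\bibitem{basis}
B.~Grzadkowski, M.~Iskrzy\'nski, M.~Misiak and J.~Rosiek, JHEP {\bf 1010}, 085 (2010)
[arXiv:1008.4884].

\bibitem{weak}
M.~K.~Gaillard and B.~W.~Lee, Phys.\ Rev.\ Lett.\ {\bf 33}, 108 (1974);
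G.~Altarelli and L.~Maiani, Phys.\ Lett.\ B {\bf 52}, 351 (1974).

\bibitem{AJMT}
R.~Alonso, E.~E.~Jenkins, A.~V.~Manohar and M.~Trott, JHEP {\bf 1404}, 159 (2014)
[arXiv:1312.2014].

\bibitem{flow}
M.~L\"uscher, JHEP {\bf 1008}, 071 (2010) [arXiv:1006.4518];
M.~L\"uscher and P.~Weisz, JHEP {\bf 1102}, 051 (2011) [arXiv:1101.0963].

\bibitem{overlap}
R.~Narayanan and H.~Neuberger, Nucl.\ Phys.\ B {\bf 443}, 305 (1995).

\end{thebibliography}
\end{document}
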